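\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sD{{\cal D}}
\def\sU{{\cal U}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Time fractional Hamilton--Jacobi equations\\ and large time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convergence, as $t\to\infty$, of solutions to periodic Hamilton--Jacobi equations with a general fractional time derivative. If the associated subordinator has finite mean, convergence holds for every coercive Hamiltonian. If the mean is infinite, as it is for the Caputo derivative, convergence holds for every convex coercive Hamiltonian, with a limit that does not depend on the kernel, and it fails for some smooth non-convex Hamiltonian. For regularly varying kernels, we also show that convergence is equivalent to that of the vanishing discount approximation.
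\end{abstract}

\section{Introduction}

Fractional time derivatives describe motion that is interrupted by long periods of trapping. The best known one is the Caputo derivative of order $\alpha\in(0,1)$,
$$
\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t (t-s)^{-\alpha}\,(f(s)-f(0))\,ds .
$$
When the motion is controlled, one is led to the Hamilton--Jacobi equation $\partial_t^\alpha u+H(x,Du)=0$. Its viscosity solutions were constructed by Giga and Namba \cite{GN} and by Topp and Yangari \cite{TY}.

For the classical equation $\partial_t u+H(x,Du)=0$ on a torus, $u(t,x)+ct$ converges to a stationary solution for a suitable constant $c$, provided that $H$ is strictly convex or has a special structure (see \cite{NR,Fa,BS}). Convexity alone is not enough \cite{BS}. Ley, Topp and Yangari \cite{LTY} took up the same question for the Caputo derivative. They obtained H\"older estimates that are uniform in time, and observed that the classical argument breaks down, because a function with non-positive Caputo derivative need not converge. They proved convergence for Hamiltonians of eikonal type under additional geometric assumptions. To our knowledge, the problem has remained open even for $\partial_t^\alpha u+|Du|=f(x)$.

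We solve this problem for the general time derivatives considered by Chen \cite{Ch}. Fix $\kappa\geq0$ and a measure $\nu$ on $(0,\infty)$ with
$$
\nu(0,\infty)=\infty\quad\hbox{and}\quad \int_0^\infty (1\wedge s)\,\nu(ds)<\infty .
$$
Put $w(t)=\nu(t,\infty)$ and
$$
\partial_t^w f(t)=\frac{d}{dt}\int_0^t w(t-s)\,(f(s)-f(0))\,ds .
$$
Let $S$ be the subordinator with drift $\kappa$ and L\'evy measure $\nu$, and let $E_t=\inf\{r>0:S_r>t\}$ be its inverse. Two quantities will be important:
$$
U(t):=\E[E_t]\quad\hbox{and}\quad m:=\E[S_1]=\kappa+\int_0^\infty w(s)\,ds .
$$
For the Caputo derivative, $U(t)=t^\alpha/\Gamma(1+\alpha)$ and $m=\infty$.

Let $\bT^d=\bR^d/{\mathbb Z}^d$, and write $\|\cdot\|$ for the supremum norm. Throughout the paper, $H:\bT^d\times\bR^d\to\bR$ is continuous and coercive, that is, $\min_xH(x,p)\to\infty$ as $|p|\to\infty$. For $g\in C(\bT^d)$ we consider
\begin{equation}\label{e:1.1}
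(\kappa\partial_t+\partial_t^w)u+H(x,Du)=0\quad\hbox{in }(0,\infty)\times\bT^d,\qquad u(0,x)=g(x).
\end{equation}
This problem has a unique viscosity solution (Lemma \ref{L:2.3}). There is exactly one constant $c$ for which
\begin{equation}\label{e:1.2}
H(x,Dv)=c\quad\hbox{in }\bT^d
\end{equation}
has a viscosity solution. For $\lambda>0$, denote by $v_\lambda$ the solution of the discounted equation
\begin{equation}\label{e:1.3}
\lambda(v_\lambda-g)+H(x,Dv_\lambda)=c\quad\hbox{in }\bT^d .
\end{equation}
When $H$ is convex in $p$, a theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} shows that $v_\lambda$ converges uniformly as $\lambda\to0$ to a solution of \eqref{e:1.2}. We call this solution $v^g$.

Our main result is as follows.

\begin{thm}\label{T:1.1}
Let $g\in C(\bT^d)$, and let $u$ be the solution of \eqref{e:1.1}.
\begin{description}
\item{\rm (i)} If $m<\infty$, then $u(t,\cdot)+cU(t)$ converges uniformly as $t\to\infty$ to a solution of \eqref{e:1.2}. No convexity is required.
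\item{\rm (ii)} If $m=\infty$ and $H$ is convex in $p$, then $u(t,\cdot)+cU(t)$ converges uniformly to $v^g$. In particular, the limit does not depend on $\kappa$ or $w$.
\item{\rm (iii)} If $m=\infty$ and $g$ is not constant, then there is $H=H(p)\in C^\infty(\bR^d)$, with $H(0)=0$ and $H(p)=|p|^2$ for $|p|\geq1$, such that $c=0$ and, for every $x\in\bT^d$,
$$
\liminf_{t\to\infty}u(t,x)=\min g<\max g=\limsup_{t\to\infty}u(t,x).
$$
\end{description}
\end{thm}

Thus convergence holds for all coercive Hamiltonians if and only if $m<\infty$. For convex coercive Hamiltonians it always holds.

Our method comes from \cite{Ch}. There the linear equation is solved by running a semigroup up to the random time $E_t$, and scaling arguments are replaced by an identity between the kernel $w$ and the occupation measure of $S$. The subordination formula is lost for nonlinear equations, but the identity remains available (Lemma \ref{L:2.1}). It provides the correction terms in our barriers, and the weight with which we average the equation in the convex case.

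The identity also suggests the answer. It expresses that $S$ jumps over the level $t$ at rate $w(t-S_r)$. So \eqref{e:1.1} resembles a discounted problem whose discount rate is $w(t)$. When $m=\infty$, the last jump starts far below $t$, and only small discount rates matter. When $m<\infty$, the overshoots are tight, and the initial datum is forgotten.

Theorem \ref{T:1.1} is proved in Section \ref{S:2}. In Section \ref{S:3} we treat regularly varying kernels, including the Caputo kernel, and show for every $H$ and $g$ that $u+cU$ converges if and only if $v_\lambda$ does.

\section{General time fractional Hamilton--Jacobi equations}\label{S:2}

We extend $u$ by $u(t,\cdot)=g$ for $t\leq0$, and $U$ by $U(t)=0$ for $t\leq 0$. On smooth functions extended in this way, $\kappa\partial_t+\partial_t^w$ agrees with
$$
\sD\psi(t):=\kappa\psi'(t)+\int_0^\infty(\psi(t)-\psi(t-s))\,\nu(ds).
$$
Since $S$ is strictly increasing, $U$ is continuous, and $dU$ is the mean occupation measure of $S$. For $f$ vanishing near $-\infty$, put
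$$
\sU f(t):=\int_0^\infty f(t-s)\,dU(s)=\E\int_0^\infty f(t-S_r)\,dr .
$$
Part (i) of the next lemma is a classical identity of renewal theory. For $\kappa=0$ it is \cite[Corollary 2.2]{Ch}.

\begin{lemma}\label{L:2.1}
Let $K(ds)=\kappa\delta_0(ds)+w(s)1_{\{s>0\}}ds$.
\begin{description}
\item{\rm (i)} $K*dU$ is Lebesgue measure on $[0,\infty)$.
\item{\rm (ii)} If $\psi$ is locally Lipschitz and vanishes near $-\infty$, then $\sD\psi=K*\psi'$ and $\sU\sD\psi=\psi$ a.e. If $f$ is smooth and vanishes near $-\infty$, then $\sU f$ is smooth and $\sD\sU f=f$.
\item{\rm (iii)} $U(t+h)-U(t)\leq U(h)$ for $t\in\bR$ and $h>0$. If $m=\infty$, then $U(t+1)-U(t)\to0$ as $t\to\infty$.
\end{description}
\end{lemma}

\pf Let $\phi$ be the Laplace exponent of $S$. The Laplace transforms of $K$ and $dU$ are $\phi(\lambda)/\lambda$ and $1/\phi(\lambda)$, which gives (i). Fubini's theorem gives $\sD\psi=K*\psi'$, and the rest of (ii) follows from (i). The inequality in (iii) follows from the strong Markov property at time $E_t$. Finally, $dU=\sum_{n\geq1}F^{*n}$, where $F$ is the law of $S$ at an independent exponential time of mean one. As $F$ has mean $m$, the last assertion is the renewal theorem \cite[Section XI.1]{Fe}. \qed

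Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Then $\sD\chi=K*\chi'$ is smooth, bounded and non-negative, and
\begin{equation}\label{e:2.1}
\sD\chi(t)=\int_0^1\chi'(r)\,w(t-r)\,dr\leq w(t-1)\quad\hbox{for }t>1 .
\end{equation}

We will use the following known facts about the stationary equations (see \cite{BC,Tr}). Solutions of \eqref{e:1.2} and \eqref{e:1.3} are Lipschitz. The comparison principle holds for \eqref{e:1.3}, so $g\mapsto v_\lambda$ is non-expansive in $C(\bT^d)$. If $H$ is convex in $p$, a Lipschitz function is a viscosity subsolution if and only if it is a subsolution a.e.

The theorem of \cite{DFIZ} states that, for $H$ continuous, convex and coercive and $g=0$, the whole family $v_\lambda$ converges uniformly to a solution of \eqref{e:1.2}. Applying it to $H(x,p+Dg(x))$ covers $g\in C^1$. Non-expansiveness then covers $g\in C(\bT^d)$.

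\medskip

All functions on $\bR\times\bT^d$ below are bounded on $(-\infty,T]\times\bT^d$ for every $T$. Let $I$ be an open interval and $f$ a continuous function. An upper semicontinuous function $u$ is a {\it subsolution} of $\sD u+H(x,Du)=f$ on $I$ if
\begin{equation}\label{e:2.2}
\kappa\,\partial_t\varphi(t,x)+\int_0^\infty(u(t,x)-u(t-s,x))\,\nu(ds)+H(x,D\varphi(t,x))\leq f(t,x)
\end{equation}
whenever $\varphi\in C^1$ and $u-\varphi$ has a local maximum at $(t,x)\in I\times\bT^d$. At such a point the integrand is at least $-C(s\wedge1)$, so the integral is defined in $(-\infty,\infty]$. Supersolutions are defined symmetrically, and a solution is a continuous function that is both. When $f$ is not mentioned, $f=0$. For the Caputo derivative this is one of the equivalent definitions in \cite{GN}.

The usual stability properties hold: they apply to locally uniform limits and to upper semicontinuous envelopes of suprema, for families that are uniformly bounded on each $(-\infty,T]\times\bT^d$. Indeed, at the approximating maximum points the bound $-C(s\wedge1)$ is uniform, so Fatou's lemma applies to the integral in \eqref{e:2.2}.

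Adding a smooth function $\psi(t)$ to $u$ adds $\sD\psi$ to $f$. The smooth functions $\sU[\chi(n\,\cdot)]$ converge uniformly to $U$, and $\sD\sU[\chi(n\,\cdot)]=1$ for $t>1/n$. Hence, by stability,
\begin{equation}\label{e:2.3}
\hbox{on }I=(0,\infty),\hbox{ adding }aU(t)\hbox{ to }u\hbox{ adds the constant }a\hbox{ to }f .
\end{equation}

\begin{lemma}\label{L:2.2}
Let $u$ be a subsolution and $v$ a supersolution on $I$, with right hand sides $f_1$ and $f_2$. Assume that one of $u,v$ is Lipschitz in $x$ uniformly in $t$, or that $H$ is uniformly continuous. Put $z=u-v$.
\begin{description}
\item{\rm (i)} If $\varphi\in C^1$ and $z(t,x)-\varphi(t)$ has a local maximum at $(t_0,x_0)\in I\times\bT^d$, then
$$
\kappa\varphi'(t_0)+\int_0^\infty(z(t_0,x_0)-z(t_0-s,x_0))\,\nu(ds)\leq(f_1-f_2)(t_0,x_0).
$$
\item{\rm (ii)} If $I=(t_1,\infty)$, $f_1\leq f_2$, and $z\leq0$ for $t\leq t_1$, then $z\leq0$ everywhere.
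\end{description}
\end{lemma}

\pf (i) Maximize
$$
u(t,x)-v(t',x')-\varphi(t)-|t-t_0|^2-|x-x_0|^2-n\big(|t-t'|^2+|x-x'|^2\big)
$$
over a small closed neighborhood of $(t_0,x_0,t_0,x_0)$. As usual, the maximum points $(t_n,x_n,t_n',x_n')$ converge to this point, with $u(t_n,x_n)\to u(t_0,x_0)$ and $v(t_n',x_n')\to v(t_0,x_0)$. Subtract the two viscosity inequalities.

The terms containing $\kappa$ converge to $\kappa\varphi'(t_0)$. With $p_n=2n(x_n-x_n')$, the Hamiltonians contribute $H(x_n,p_n+2(x_n-x_0))-H(x_n',p_n)$. This tends to zero, since either $p_n$ is bounded or $H$ is uniformly continuous. The integrand is
$$
\big[u(t_n,x_n)-v(t_n',x_n')\big]-\big[u(t_n-s,x_n)-v(t_n'-s,x_n')\big].
$$
Shifting both times by $s$ does not change $t-t'$. So by maximality and boundedness, the integrand is at least $-C(s\wedge1)$, with $C$ independent of $n$. By semicontinuity its lower limit is at least $z(t_0,x_0)-z(t_0-s,x_0)$. Fatou's lemma gives (i).

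(ii) Suppose that $z$ is positive somewhere. For large $T$ and small $\eta>0$, put $\varphi(t)=\eta/(T-t)$. Then $z-\varphi$ attains a positive maximum over $(-\infty,T)\times\bT^d$ at some $(t_0,x_0)$ with $t_0>t_1$. There $\varphi'(t_0)>0$, and $z(t_0,x_0)-z(t_0-s,x_0)\geq\varphi(t_0)-\varphi(t_0-s)>0$ for all $s>0$. This contradicts (i). \qed

\begin{lemma}\label{L:2.3}
For every $g\in C(\bT^d)$, problem \eqref{e:1.1} has a unique solution. If $\tilde u$ is the solution with data $\tilde g$ and $\tilde H$, then
\begin{equation}\label{e:2.4}
\|u(t,\cdot)-\tilde u(t,\cdot)\|\leq\|g-\tilde g\|+\|H-\tilde H\|\,U(t).
\end{equation}
If $g\in C^1$, then $u$ is Lipschitz in $x$ uniformly in $t$, and
\begin{equation}\label{e:2.5}
\|u(t+h,\cdot)-u(t,\cdot)\|\leq M\,U(h)\quad\hbox{for }h>0,\quad\hbox{where }M:=\max_x|H(x,Dg(x))| .
\end{equation}
\end{lemma}

\pf Let $g\in C^1$, and choose $R$ so that $H>M$ for $|p|\geq R$. Modify $H$ for $|p|>R+1$ so that it is uniformly continuous and still exceeds $M$ for $|p|\geq R$. By \eqref{e:2.3}, $g-MU$ is a subsolution and $g+MU$ is a supersolution on $(0,\infty)$.

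We use Perron's method. Let $W$ be the upper semicontinuous envelope of the supremum of all subsolutions that equal $g$ for $t\leq0$ and are at least $g-MU$. Then $W\leq g+MU$ by comparison, and $W$ is a subsolution by stability.

We claim that the lower semicontinuous envelope $W_*$ is a supersolution. If not, the supersolution inequality fails for some $\varphi$ that touches $W_*$ strictly from below at a point $(t_0,x_0)$ with $t_0>0$. Let $W_\eta$ be $\max\{W,\varphi+\eta\}$ in a small fixed neighborhood of this point, and $W$ elsewhere. Where $W_\eta=W$, inequality \eqref{e:2.2} is inherited from $W$ because $W_\eta\geq W$. The remaining points tend to $(t_0,x_0)$ as $\eta\to0$. At these points the integrand for $W_\eta$ is at most
$$
\min\{C(s\wedge1),\ \varphi(t,x)+\eta-W_*(t-s,x)\}.
$$
So, by Fatou's lemma, \eqref{e:2.2} holds there too when $\eta$ is small. Then $W_\eta$ is a subsolution that exceeds $W$ somewhere, which is impossible. This proves the claim. Comparison now gives $W\leq W_*$, so $u:=W$ is a solution.

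The function $u_+=u+MU$ is a solution with right hand side $M$, and $u_+\geq g$. Comparing $u_+$ with $u_+(\cdot+h,\cdot)$ shows that $u_+$ is non-decreasing in $t$. Likewise $u-MU$ is non-increasing. With Lemma \ref{L:2.1}(iii), this gives \eqref{e:2.5}.

By monotonicity, the first two terms in \eqref{e:2.2} are non-negative for $u_+$. Hence every test function touching $u_+$ from above satisfies $H(x,D\varphi)\leq M$, and so $|D\varphi|\leq R$. Therefore $u$ is $R$-Lipschitz in $x$, and it solves the equation with the original $H$.

By Lemma \ref{L:2.2}(ii) and \eqref{e:2.3}, estimate \eqref{e:2.4} holds whenever $g\in C^1$ and $\tilde u$ is any solution. Approximating continuous data by $C^1$ data gives existence, uniqueness and \eqref{e:2.4} in general. \qed

By \eqref{e:2.3}, $u+cU$ solves \eqref{e:1.1} with $H$ replaced by $H-c$. {\it From now on we therefore assume that $c=0$.} If $v$ solves \eqref{e:1.2}, comparison with $v\pm\|g-v\|$ shows that
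\begin{equation}\label{e:2.6}
|u-v|\leq\|g-v\|\quad\hbox{and}\quad|v_\lambda-v|\leq\|g-v\| .
\end{equation}

The next lemma holds for every kernel and does not use convexity.

\begin{lemma}\label{L:2.4}
Let $g\in C^1$. Every sequence tending to infinity has a subsequence $t_j$ such that $u(t_j+t,x)$ converges, locally uniformly in $(t,x)\in\bR\times\bT^d$, to a solution $v(x)$ of \eqref{e:1.2}.
\end{lemma}

\pf By Lemma \ref{L:2.3} and \eqref{e:2.6}, $u$ is bounded and uniformly continuous. So the translates $u(t_j+\cdot,\cdot)$ subconverge. Every limit is a bounded solution on $I=\bR$ that is Lipschitz in $x$. We must show that the limits do not depend on $t$. It suffices to prove, for every $h\neq0$, that
$$
a:=\limsup_{t\to\infty}\max_x\,(u(t+h,x)-u(t,x))=0 .
$$

Take a limit $\bar u$ along a sequence realizing this upper limit. Then $z:=\bar u(\cdot+h,\cdot)-\bar u$ satisfies $z\leq a$, and $z(0,x_0)=a$ for some $x_0$. Whenever $z(t,x_0)=a$, Lemma \ref{L:2.2}(i) with $\varphi=0$ yields
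$$
\int_0^\infty(a-z(t-s,x_0))\,\nu(ds)\leq0 .
$$
Hence $z(t-s,x_0)=a$ for every $s$ in the support of $\nu$.

The closed set $\{r\geq0:z(-r,x_0)=a\}$ thus contains $0$ and is stable under addition of points of this support. The support contains arbitrarily small positive numbers, so the set is $[0,\infty)$. Summing over $r=|h|,2|h|,\dots,n|h|$, we obtain a telescoping sum, and $n|a|\leq2\|\bar u\|$ for all $n$. So $a=0$. \qed

When $m=\infty$, monotone families of discounted subsolutions can be turned into barriers for \eqref{e:1.1}.

\begin{lemma}\label{L:2.5}
Assume that $m=\infty$ and $g\in C^1$. Let $z$ and $y\geq0$ be Lipschitz functions on $\bT^d$, and let $\gamma,\eps>0$. If $z_\lambda:=z+\lambda^\gamma y$ is a subsolution of \eqref{e:1.3} for every $\lambda\in(0,\eps]$, then
$$
\liminf_{t\to\infty}\min_x\,(u(t,x)-z(x))\geq0 .
$$
If instead $z-\lambda^\gamma y$ is a supersolution for every $\lambda\in(0,\eps]$, then
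$$
\limsup_{t\to\infty}\max_x\,(u(t,x)-z(x))\leq0 .
$$
\end{lemma}

\pf Since $m=\infty$, $w$ is positive everywhere. By \eqref{e:2.1}, on $(1,\infty)$ the function $\sD\chi$ is positive and non-increasing, and it tends to $0$. Choose $T>1$ and a smooth non-increasing function $\ell:\bR\to(0,\eps]$ with $\ell=\sD\chi$ on $[T,\infty)$. Define
$$
\underline u(t,x)=g(x)+\chi(t)\,\big(z_{\ell(t)}(x)-g(x)\big).
$$
This function is smooth in $t$ and uniformly Lipschitz in $x$. As $z_{\ell(t-s)}\geq z_{\ell(t)}$ for $s>0$,
$$
\underline u(t,x)-\underline u(t-s,x)\leq(\chi(t)-\chi(t-s))\,\big(z_{\ell(t)}(x)-g(x)\big).
$$
Dividing by $s$ and letting $s\to0$ gives the corresponding bound for $\partial_t\underline u$. Consequently
$$
\sD\underline u(t,x)\leq\sD\chi(t)\,\big(z_{\ell(t)}(x)-g(x)\big).
$$

For $t\geq T$ we have $\underline u(t,\cdot)=z_{\ell(t)}$ and $\sD\chi(t)=\ell(t)$. By the hypothesis, the left side of \eqref{e:2.2} for $\underline u$ is therefore non-positive for $t\geq T$. For $0<t\leq T$ it is at most some constant $C$.

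Take a non-negative $f\in C_c^\infty(\bR)$ with $f\geq C$ on $[0,T]$. By Lemma \ref{L:2.1}(ii), $\underline u-\sU f$ is a subsolution on $(0,\infty)$. It is at most $g$ for $t\leq0$. Hence, by Lemma \ref{L:2.2}(ii),
$$
u(t,x)\geq\underline u(t,x)-\sU f(t)\geq z(x)-\sU f(t)\quad\hbox{for }t\geq T .
$$
Lemma \ref{L:2.1}(iii) shows that $\sU f(t)\to0$. The second assertion is proved in the same way, with the inequalities reversed. \qed

\noindent{\bf Proof of Theorem \ref{T:1.1}.} By \eqref{e:2.4} and the non-expansiveness of $g\mapsto v^g$, it suffices to prove (i) and (ii) for $g\in C^1$.

\medskip

(a) (Finite mean) Let $t_j$ and $v$ be as in Lemma \ref{L:2.4}, and put $C=\|g-v\|$. For $R>2$, define
$$
f(t)=\chi(t+1)\,\sD\chi(t+R+1),\qquad b(t)=1-\chi(t+R+1)+\sU f(t).
$$
Then $b\geq0$, and $b\geq1$ on $(-\infty,-R-1]$. By Lemma \ref{L:2.1}(ii), $\sD b=0$ on $(0,\infty)$. By \eqref{e:2.1}, $0\leq f(t)\leq w(t+R)1_{\{t>-1\}}$. So Lemma \ref{L:2.1}(iii) gives, for $t\geq0$,
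$$
b(t)=\sU f(t)\leq U(1)\sum_{n=-1}^\infty w(n+R)\leq U(1)\int_{R-2}^\infty w(s)\,ds .
$$

Given $\eps>0$, choose $j$ so that $|u-v|\leq\eps$ on $[t_j-R-1,t_j]\times\bT^d$. In view of \eqref{e:2.6},
$$
|u(t,x)-v(x)|\leq\eps+C\,b(t-t_j)
$$
for all $t\leq t_j$. The functions $v(x)\pm(\eps+Cb(t-t_j))$ are solutions on $(t_j,\infty)$. By Lemma \ref{L:2.2}(ii), the last inequality holds for all $t$. Therefore
$$
\limsup_{t\to\infty}\|u(t,\cdot)-v\|\leq\eps+C\,U(1)\int_{R-2}^\infty w(s)\,ds .
$$
Letting $\eps\to0$ and $R\to\infty$ proves (i).

\medskip

(b) (Infinite mean, convex Hamiltonian) Let $t_j$ and $v$ be as in Lemma \ref{L:2.4}. It suffices to show that $v=v^g$.

We first show that $v\geq v^g$. Fix $\eps>0$, put $\delta=\|v_\eps-v^g\|$, and define
$$
z_\lambda=v^g-\delta+\frac\lambda\eps\,(v_\eps-v^g+\delta),\qquad0<\lambda\leq\eps .
$$
This family is non-decreasing in $\lambda$, and $z_\eps=v_\eps$. By convexity, almost everywhere,
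$$
H(x,Dz_\lambda)\leq\Big(1-\frac\lambda\eps\Big)H(x,Dv^g)+\frac\lambda\eps H(x,Dv_\eps)=\lambda(g-v_\eps)\leq\lambda(g-z_\lambda).
$$
Lemma \ref{L:2.5} gives $v\geq v^g-\delta$, and $\delta\to0$ as $\eps\to0$.

For the reverse inequality, we average the equation against the occupation measure of $S$. We begin by regularizing in time. If $\varphi$ touches $u$ from above at a point with $t\leq0$, then $\partial_t\varphi\leq0$, $D\varphi=Dg$, and the integral in \eqref{e:2.2} vanishes. So $u$ satisfies \eqref{e:2.2} on all of $\bR\times\bT^d$ with right hand side $M1_{\{t\leq0\}}$. Let
$$
u^\eta(t,x)=\sup_{t'\in\bR}\big(u(t',x)-|t-t'|^2/\eta\big),\qquad\tau=(2\eta\|u\|)^{1/2}.
$$
The supremum is attained at some $t'$ with $|t-t'|\leq\tau$. The function $u^\eta$ is Lipschitz in $(t,x)$, equals $g$ for $t\leq-\tau$, and converges uniformly to $u$ as $\eta\to0$.

If $\varphi$ touches $u^\eta$ from above at $(t,x)$, then a translate of $\varphi$ touches $u$ from above at $(t',x)$. Moreover,
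$$
u^\eta(t,x)-u^\eta(t-s,x)\leq u(t',x)-u(t'-s,x)\quad\hbox{for all }s>0.
$$
Applying this at the points of differentiability of $u^\eta$, we get
\begin{equation}\label{e:2.7}
\sD u^\eta+H(x,Du^\eta)\leq M1_{\{t\leq\tau\}}\quad\hbox{a.e. in }\bR\times\bT^d .
\end{equation}

Put $k(t)=U(t_j+1-t)-U(t_j-t)$. Then $0\leq k\leq U(1)$, $k$ vanishes for $t\geq t_j+1$, and $\Lambda:=\int_{-\tau}^\infty k(t)\,dt$ is positive. For $\psi=u^\eta(\cdot,x)-g(x)$, Fubini's theorem and Lemma \ref{L:2.1}(ii) give
$$
\int_{-\tau}^\infty k(t)\,\sD\psi(t)\,dt=\int_{t_j}^{t_j+1}\sU\sD\psi(t)\,dt=\int_{t_j}^{t_j+1}\psi(t)\,dt .
$$
Multiply \eqref{e:2.7} by $k$ and integrate over $(-\tau,\infty)$. By Jensen's inequality, the Lipschitz function $y(x)=\Lambda^{-1}\int_{-\tau}^\infty k(t)u^\eta(t,x)\,dt$ satisfies
$$
\Lambda\,H(x,Dy)\leq g(x)-\int_{t_j}^{t_j+1}u^\eta(t,x)\,dt+2\tau M\,U(1)\quad\hbox{a.e.}
$$

Given $\eps>0$, we can take $j$ so large and $\eta$ so small that the right side is at most $g-v+\eps$. With $y$ and $\Lambda$ now fixed, let $0<\theta<1$, $\lambda=\theta/\Lambda$ and
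$$
z=(1-\theta)v+\theta y-\theta\|y-v\|-\eps .
$$
Then $z\leq v-\eps$. By convexity, almost everywhere,
$$
H(x,Dz)\leq\theta H(x,Dy)\leq\lambda(g-v+\eps)\leq\lambda(g-z).
$$
Comparison for \eqref{e:1.3} gives $z\leq v_\lambda$. Letting $\theta\to0$ we obtain $v-\eps\leq v^g$. This proves (ii).

\medskip

(c) (Infinite mean, counterexample) Suppose first that $H=H(p)$ is continuous and coercive, and that $H(p)=-|p|^{2j}$ near $p=0$ for some integer $j\geq1$. Constants are solutions, so $c=0$ and $\min g\leq u\leq\max g$. We claim that $u(t,\cdot)\to\max g$ uniformly. By \eqref{e:2.4}, we may assume for this claim that $g\in C^1$ and that $A:=\max g-\min g>0$.

Let $x_0$ be a maximum point of $g$, and put $y(x)=\sqrt d-{\rm dist}(x,x_0)\geq0$. A test function touching $y$ from above satisfies $|D\varphi|\leq1$. If the contact point is not $x_0$, then $|D\varphi|=1$, since $y$ grows at unit speed along a shortest path to $x_0$. Fix $a<\max g$ and put
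$$
z_\lambda=a+(A\lambda)^{1/(2j)}\,y .
$$
For small $\lambda$ we have $z_\lambda\leq\max g$, and the slopes of $z_\lambda$ lie in the region where $H(p)=-|p|^{2j}$. At a contact point other than $x_0$, the left side of \eqref{e:1.3} is at most $\lambda A-A\lambda=0$. At $x_0$, both of its terms are non-positive. So $z_\lambda$ is a subsolution, and Lemma \ref{L:2.5} gives $\liminf_{t\to\infty}\min_xu(t,x)\geq a$. The claim follows.

If instead $H(p)=|p|^{2j}$ near $0$, then $u(t,\cdot)\to\min g$ uniformly. To see this, take for $x_0$ a minimum point of $g$, let $a>\min g$, and use the supersolutions $a-(A\lambda)^{1/(2j)}y$.

We now alternate between the two cases. Let $\rho\in C_c^\infty(\bR^d)$ be supported in the unit ball and equal to $1$ near $0$. Put $H_1(p)=|p|^2$ and $t_0=0$. Suppose that $H_j$ is smooth, equals $|p|^2$ for $|p|\geq1$, and equals $(-1)^{j+1}|p|^{2j}$ near $0$. Let $u_j$ be the corresponding solution with datum $g$. Choose $t_j>t_{j-1}+1$ so that $u_j(t_j,\cdot)$ is uniformly within $1/j$ of $\min g$ if $j$ is odd, and of $\max g$ if $j$ is even. Define
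$$
H_{j+1}(p)=H_j(p)+(-1)^j\rho(p/r_j)\big(|p|^{2j}+|p|^{2j+2}\big),\qquad0<r_j\leq1 .
$$
Then $H_{j+1}$ has the same properties, with $j+1$ in place of $j$. The $C^{2j-1}$ norm of the added term tends to $0$ with $r_j$. Choose $r_j$ so that this norm is at most $2^{-j}/(1+U(t_j))$.

The limit $H=\lim_jH_j$ is smooth, vanishes at $0$, and equals $|p|^2$ for $|p|\geq1$. It satisfies $\|H-H_j\|\,U(t_j)\leq2^{1-j}$. By \eqref{e:2.4}, its solution $u$ satisfies $\|u(t_j,\cdot)-u_j(t_j,\cdot)\|\leq2^{1-j}$. Since $\min g\leq u\leq\max g$, this proves (iii). \qed

\begin{remark}\label{R:2.6}\rm
\begin{description}
\item{(i)} The closest earlier work is \cite{LTY}. For the Caputo derivative, Theorem \ref{T:1.1}(ii) removes the geometric assumptions made there, replaces the eikonal structure by convexity, and identifies the limit. The connection between Caputo Hamilton--Jacobi equations and inverse stable subordinators also appears in \cite{CDI}.

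\item{(ii)} Parts (i) and (ii) of Theorem \ref{T:1.1} are false without memory. In dimension one, $u(t,x)=(2\pi)^{-1}\sin 2\pi(x-t)$ solves $\partial_tu+|\partial_xu+1|-1=0$, and this Hamiltonian is convex and coercive with $c=0$; cf.\ \cite{BS}. Adding any term $\partial_t^w u$ of the type considered here restores convergence.

\item{(iii)} The proof of Lemma \ref{L:2.4} adapts the Choquet--Deny argument familiar from the proof of the renewal theorem \cite[Section XI.2]{Fe}. Theorem \ref{T:1.1}(i) is similar in spirit to Ishikawa's theorem \cite{Is} on averaged iterations of non-expansive maps. Large time behavior for abstract Volterra equations with accretive nonlinearities has been studied since \cite{CN}. We know of no result in that theory which yields Theorem \ref{T:1.1}.

\item{(iv)} Ziliotto \cite{Z2} first showed that the vanishing discount approximation can diverge for a non-convex coercive Hamiltonian. The idea of favoring opposite extremes at successive scales, which we use in part (c), comes from examples of that kind.

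\item{(v)} The distinction between $m<\infty$ and $m=\infty$ also appears in \cite[Theorem 3.1]{Ch}. There it decides whether the time change by $E_t$ multiplies occupation measures by a finite or an infinite factor.
\end{description}
\end{remark}

\begin{example}\label{E:2.7}\rm
\begin{description}
\item{(i)} Let $H(x,p)=F(x,p)-f(x)$, where $F$ is continuous, coercive and convex in $p$, with $F(x,p)\geq F(x,0)=0$. Let $f\geq0$ be continuous, with $Z:=\{f=0\}\neq\emptyset$. This is the setting of Namah and Roquejoffre \cite{NR}, and $c=0$. We claim that $v^g$ is the largest subsolution of \eqref{e:1.2} that is at most $g$ on $Z$.

Since $F\geq0$, we have $\lambda(v_\lambda-g)\leq f$, so $v^g\leq g$ on $Z$. Conversely, let $v$ be such a subsolution and let $\delta>0$. For small $\theta>0$, the function $z=(1-\theta)v-\delta$ is less than $g$ near $Z$, and $H(x,Dz)\leq-\theta f$ a.e. Hence $z$ is a subsolution of \eqref{e:1.3} for all small $\lambda$, and $z\leq v^g$. Letting $\theta\to0$ and then $\delta\to0$ proves the claim.

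In particular, for every $\alpha\in(0,1)$, the solution of $\partial_t^\alpha u+|Du|=f(x)$ with datum $g$ satisfies
$$
\lim_{t\to\infty}u(t,x)=\min_{x'\in Z}\big(g(x')+d_f(x',x)\big)
$$
uniformly in $x$. Here $d_f(x',x)$ is the infimum of $\int f\,ds$ over rectifiable curves from $x'$ to $x$.

\item{(ii)} For the truncated kernel $w(t)=(t^{-\alpha}-\delta^{-\alpha})^+/\Gamma(1-\alpha)$ of \cite[Example 2.5]{Ch}, we have $m<\infty$. So $u+cU$ converges for every coercive $H$, however large the range $\delta$ of the memory is. By Theorem \ref{T:1.1}(iii), this fails when $\delta=\infty$.
\end{description}
\end{example}

\section{Relation with the discounted equation for regularly varying kernels}\label{S:3}

When $m=\infty$ and $H$ is not convex, Theorem \ref{T:1.1} does not say for which data the solution converges. The next theorem reduces this question to the stationary problem for a class of kernels that contains the Caputo kernels. Recall that $w$ is regularly varying at infinity with index $-\alpha$ if it is positive and $w(rt)/w(t)\to r^{-\alpha}$ as $t\to\infty$ for every $r>0$.

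\begin{thm}\label{T:3.1}
Suppose that $w$ is regularly varying at infinity with index $-\alpha$, where $0\leq\alpha<1$. Let $H$ be continuous and coercive, and let $g\in C(\bT^d)$. Then $u(t,\cdot)+cU(t)$ converges uniformly as $t\to\infty$ if and only if $v_\lambda$ converges uniformly as $\lambda\to0$. In that case the two limits are equal.
\end{thm}

\pf We may assume that $c=0$. By \eqref{e:2.6}, $u$, $g$ and all the $v_\lambda$ are bounded by one constant $B$. We use the following properties of regularly varying functions \cite[Sections 1.2 and 1.5]{BGT}. The convergence $w(rt)/w(t)\to r^{-\alpha}$ is locally uniform in $r>0$, we have $tw(t)\to\infty$, and
\begin{equation}\label{e:3.1}
\int_{(0,t]}s\,\nu(ds)\leq\int_0^tw(s)\,ds\sim\frac{t\,w(t)}{1-\alpha}\quad\hbox{as }t\to\infty .
\end{equation}

Suppose that one of the two families converges uniformly to $v$. Let $a$ be the upper limit of the distance from the other family to $v$. We must show that $a=0$.

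If $v_\lambda\to v$, choose $T_j\to\infty$ with $\|u(T_j,\cdot)-v\|\to a$, and put $\lambda_j=w(T_j)$. If $u(t,\cdot)\to v$, choose $\lambda_j\to0$ with $\|v_{\lambda_j}-v\|\to a$, and put $T_j=\inf\{t:w(t)\leq\lambda_j\}$. In both cases $T_j\to\infty$ and $\lambda_j/w(T_j)\to1$. In both cases $z_j:=u-v_{\lambda_j}$ satisfies, for every $\beta>0$,
\begin{equation}\label{e:3.2}
\lim_{j\to\infty}\|z_j(T_j,\cdot)\|=a\quad\hbox{and}\quad\limsup_{j\to\infty}\sup_{t\geq\beta T_j}\|z_j(t,\cdot)\|\leq a .
\end{equation}

Fix $\beta,\delta\in(0,1/2)$, and put $\varphi_j(t)=\delta(t/T_j-1)^2$. Let $(t_j,x_j)$ maximize $|z_j(t,x)|-\varphi_j(t)$ over $t\geq\beta T_j$ and $x\in\bT^d$. By \eqref{e:3.2}, $t_j/T_j\to1$ and $|z_j(t_j,x_j)|\to a$. Choose $\sigma_j\in\{-1,1\}$ with $\sigma_jz_j(t_j,x_j)\geq0$.

The Lipschitz function $v_{\lambda_j}$, regarded as constant in time, is a solution with right hand side $\lambda_j(g-v_{\lambda_j})$. Apply Lemma \ref{L:2.2}(i) to $u$ and $v_{\lambda_j}$, in the order determined by $\sigma_j$. For large $j$ it gives
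$$
\kappa\varphi_j'(t_j)+\sigma_j\int_0^\infty(u(t_j,x_j)-u(t_j-s,x_j))\,\nu(ds)\leq\sigma_j\lambda_j\,(v_{\lambda_j}-g)(x_j).
$$
We split the integral, with its factor $\sigma_j$, into three parts. For $s\leq t_j-\beta T_j$, maximality shows that the integrand is at least $\varphi_j(t_j)-\varphi_j(t_j-s)\geq-2\delta s/T_j$. For $t_j-\beta T_j<s\leq t_j$, it is at least $-2B$. The range $s>t_j$ contributes exactly
$$
w(t_j)\,|z_j(t_j,x_j)|+\sigma_jw(t_j)\,(v_{\lambda_j}-g)(x_j).
$$
It follows that
\begin{eqnarray*}
w(t_j)\,|z_j(t_j,x_j)|&\leq&2B\,|\lambda_j-w(t_j)|+\frac{2\delta}{T_j}\Big(\kappa+\int_{(0,t_j]}s\,\nu(ds)\Big)\\
&&+\ 2B\,\big(w(t_j-\beta T_j)-w(t_j)\big).
\end{eqnarray*}
Divide by $w(T_j)$ and let $j\to\infty$. By \eqref{e:3.1},
$$
a\leq\frac{2\delta}{1-\alpha}+2B\big((1-\beta)^{-\alpha}-1\big).
$$
Letting $\delta,\beta\to0$ gives $a=0$. \qed

\begin{remark}\label{R:3.2}\rm
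\begin{description}
\item{(i)} For the Caputo derivative, Theorem \ref{T:3.1} shows that neither the existence of the limit of $u+cU$ nor its value depends on the order $\alpha\in(0,1)$. Every convergence theorem for the discounted equation with a coercive Hamiltonian, such as the non-convex results of \cite{GMT}, yields one for the Caputo equation.

\item{(ii)} Theorem \ref{T:3.1} is related to Ziliotto's Tauberian theorem \cite{Z1}, which compares the long run averages of finite horizon and discounted problems. Here the comparison is made at the next order, after the ergodic term $cU(t)$ has been removed.

\item{(iii)} We do not know whether Theorem \ref{T:3.1} extends to all kernels with $m=\infty$, for instance to $w(t)\sim1/t$. For convex $H$ it does, by Theorem \ref{T:1.1}(ii).
\end{description}
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BC} M. Bardi and I. Capuzzo-Dolcetta, {\it Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}. Birkh\"auser, 1997.

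\bibitem{BS} G. Barles and P. E. Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations. {\it SIAM J. Math. Anal. \bf 31} (2000), 925--939.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}. Cambridge University Press, 1987.

\bibitem{CDI} F. Camilli, R. De Maio and E. Iacomini, A Hopf--Lax formula for Hamilton--Jacobi equations with Caputo time-fractional derivative. {\it J. Math. Anal. Appl. \bf 477} (2019), 1019--1032.

\bibitem{Ch} Z.-Q. Chen, Time fractional equations and probabilistic representation. {\it Chaos, Solitons and Fractals \bf 102} (2017), 168--174.

\bibitem{CN} Ph. Cl\'ement and J. A. Nohel, Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. {\it SIAM J. Math. Anal. \bf 12} (1981), 514--535.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, Convergence of the solutions of the discounted Hamilton--Jacobi equation. {\it Invent. Math. \bf 206} (2016), 29--55.

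\bibitem{Fa} A. Fathi, Sur la convergence du semi-groupe de Lax--Oleinik. {\it C. R. Acad. Sci. Paris S\'er. I Math. \bf 327} (1998), 267--270.

\bibitem{Fe} W. Feller, {\it An Introduction to Probability Theory and Its Applications, Vol. II}, second edition. Wiley, 1971.

\bibitem{GN} Y. Giga and T. Namba, Well-posedness of Hamilton--Jacobi equations with Caputo's time fractional derivative. {\it Comm. Partial Differential Equations \bf 42} (2017), 1088--1120.

\bibitem{GMT} D. A. Gomes, H. Mitake and H. V. Tran, The selection problem for discounted Hamilton--Jacobi equations: some non-convex cases. {\it J. Math. Soc. Japan \bf 70} (2018), 345--364.

\bibitem{Is} S. Ishikawa, Fixed points and iteration of a nonexpansive mapping in a Banach space. {\it Proc. Amer. Math. Soc. \bf 59} (1976), 65--71.

\bibitem{LTY} O. Ley, E. Topp and M. Yangari, Some results for the large time behavior of Hamilton--Jacobi equations with Caputo time derivative. {\it Discrete Contin. Dyn. Syst. \bf 41} (2021); arXiv:1906.06625.

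\bibitem{NR} G. Namah and J.-M. Roquejoffre, Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations. {\it Comm. Partial Differential Equations \bf 24} (1999), 883--893.

\bibitem{TY} E. Topp and M. Yangari, Existence and uniqueness for parabolic problems with Caputo time derivative. {\it J. Differential Equations \bf 262} (2017), 6018--6046.

\bibitem{Tr} H. V. Tran, {\it Hamilton--Jacobi Equations: Theory and Applications}. American Mathematical Society, 2021.

\bibitem{Z1} B. Ziliotto, A Tauberian theorem for nonexpansive operators and applications to zero-sum stochastic games. {\it Math. Oper. Res. \bf 41} (2016), 1522--1534.

\bibitem{Z2} B. Ziliotto, Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample. {\it J. Math. Pures Appl. \bf 128} (2019), 330--338.

\end{thebibliography}

\end{document}
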